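\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ep\varepsilon
\newcommand\x{{\bar X}}
\newcommand\rx{{\R[\x]}}
\newcommand\ran{R_\infty}
\newcommand\ptent{S(\nabla f)}
\newcommand\tent{S(\nabla f,N)}
\newcommand\pui[2]{#1\langle\!\langle#2\rangle\!\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sums of squares on gradient tentacles]
{Sums of squares certificates on gradient tentacles by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global optimization, polynomial, preordering, sum of squares,
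gradient tentacle, Puiseux series}
\subjclass[2020]{Primary 13J30, 14P10; Secondary 90C23, 90C26}

\begin{abstract}
Schweighofer showed that the infimum of a real polynomial which is bounded
from below can be approximated by sums of squares certificates on its gradient
tentacles, whether or not the infimum is attained. His proof rests on an
extension of Schm\"udgen's theorem to unbounded sets, obtained from the theory
of iterated rings of bounded elements, and on several theorems about
singularities at infinity.

We prove his three representation theorems in full, using none of this theory.
The extension of Schm\"udgen's theorem follows in about a page from the
classical Positivstellensatz. The required properties of the tentacles follow
from a quadratic penalty and from the chain rule for Puiseux series.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N:=\{1,2,\dots\}$ and let $\rx$ be the ring of real polynomials in
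$\x=(X_1,\dots,X_n)$. The expressions $\|\x\|^2$ and $\|\nabla f\|^2$ stand for
the polynomials $\sum_iX_i^2$ and $\sum_i(\partial_if)^2$, where
$\partial_i:=\partial/\partial X_i$.

\subsection{The problem}

Suppose that $f\in\rx$ has a finite infimum $f^*$ on $\R^n$. One would like to
certify each strict lower bound of $f^*$ by an identity that can be found by
semidefinite programming. Nie, Demmel and Sturmfels \cite{nds} achieved this
for polynomials having a minimizer, by working modulo the gradient ideal. To
cover the remaining polynomials, Schweighofer \cite{sr2} enlarged the set of
critical points to the \emph{principal gradient tentacle}, given by
$\|\nabla f(x)\|\|x\|\le1$. His main theorem \cite[Theorem 25]{sr2} applies
when this set is compact or $f$ has only isolated singularities at infinity.
It says that $f^*\ge0$ exactly when each $\ep>0$ admits an identity
$$f+\ep=s+t(1-\|\nabla f\|^2\|\x\|^2)$$
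with sums of squares $s,t\in\rx$. A companion result \cite[Theorem 46]{sr2}
uses \emph{higher} tentacles and needs no assumption on singularities. Both
are deduced from a generalization \cite[Theorem 9]{sr2} of Schm\"udgen's theorem
\cite{sch}. Our aim is a short proof of all three results.

\subsection{The proof by Schweighofer \cite{sr1,sr2}}

The original argument has an algebraic and a geometric half. The algebraic
half studies the ring of polynomials that are bounded with respect to a
preordering. From the theory of iterated rings of bounded elements
\cite[Corollaries 3.7 and 4.17, Theorems 4.18 and 5.3]{sr1}, it takes that this
ring is integrally closed in $\rx$, contains each polynomial $h$ that is small
at infinity, and agrees with $\rx$ once $h$ is inverted. The representation
theorem for archimedean preorderings is then applied to this ring.

The geometric half uses the fibration theorem and the Sard theorem for
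generalized critical values \cite{rab,kos}, an exponent estimate from
\cite{kos}, Spodzieja's gradient inequality \cite{spo} and Parusi\'nski's
theorem on isolated singularities at infinity \cite{par}.

\subsection{Related methods (W\"ormann, Marshall, H\`a and Pham et al.)}

For compact sets, Schm\"udgen's theorem has a short algebraic proof by
W\"ormann's trick \cite{bw}; see also \cite{ave}. Marshall \cite{m1} carried
the trick over to unbounded sets. His certificates, like those in \cite{mlm},
involve a denominator and a nonconstant perturbation. H\`a and Pham \cite{hp}
obtain other certificates by replacing the tentacles with a truncated tangency
variety. A real counterpart of Parusi\'nski's theorem, based on total
curvature, is due to Grandjean \cite{gra}. For the three theorems treated here,
we know of no earlier proof that avoids the theory of \cite{sr1}.

\subsection{Classical tools}

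Apart from the fact that a nonnegative polynomial in one variable is a sum of
squares, we use only the following four textbook results.

\begin{enumerate}[(A)]
\item \emph{The Positivstellensatz of Krivine and Stengle}
\cite[Section 4.4]{bcr}. Let $T$ be the preordering generated by
$g_1,\dots,g_m\in\rx$. If $p\in\rx$ is positive wherever all $g_i$ are
nonnegative, then $sp=1+t$ for some $s,t\in T$.
\item \emph{The Tarski--Seidenberg principle} \cite[Section 5.2]{bcr}. A set
defined over a real closed field $K$ by a first order formula of ordered fields
is semialgebraic. In particular, such a subset of $K$ is a finite union of
points and intervals. A first order sentence with parameters in $K$ that holds
in $K$ also holds in each real closed extension of $K$.
\item \emph{Polynomial growth} \cite[Proposition 2.6.1]{bcr}. For each
semialgebraic function $\psi\colon\R_{>0}\to\R$, continuous or not, there is
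$N\in\N$ with $|\psi(r)|\le r^N$ for all large $r$.
\item \emph{The Newton--Puiseux theorem} \cite[Section 2.6]{bpr}. If $K$ is real
closed, then so is the field $\pui K\tau$ of formal series
$\sum_{i\ge i_0}c_i\tau^{i/l}$ with $c_i\in K$, $i_0\in\mathbb Z$ and
$l\in\N$. A nonzero series has the sign of its first nonzero coefficient.
\end{enumerate}

\subsection{Our method}

We keep the outline of \cite{sr2}. In particular, it is Schweighofer's idea to
form the product $h$ of the $f-y$ over the asymptotic values $y$ of $f$, and to
make polynomials bounded by multiplying them with powers of $h$. What we add is
that this boundedness follows from the single chain of inequalities
\eqref{chain}. The chain is a variant of W\"ormann's trick, and is close to the
moment estimate in \cite{sch}. We then construct a bounded denominator for $f$
and remove it by the descent known from elementary proofs of the
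Kadison--Dubois theorem \cite{bs}, \cite[Section 5.4]{m2}. This part of the
proof never leaves the polynomial ring.

On the geometric side, differentiating along an arc and adding a penalty term
are standard devices. The point is that an interval of asymptotic values yields
an arc depending on a parameter. One differentiation with respect to that
parameter, as in algebraic proofs of Sard's theorem, gives everything that was
needed from the finiteness theorems of \cite{kos} and \cite{par}.

\subsection{Contents of the article}

Section \ref{sossection} proves the generalization of Schm\"udgen's theorem
(Theorem \ref{rep}). Section \ref{principalsection} treats the principal
tentacle (Theorem \ref{principal}), and Section \ref{highersection} the higher
ones (Theorem \ref{higher}). Section \ref{conclusion} sums up.

\section{The sums of squares representation}\label{sossection}

In this section, we fix $g_1,\dots,g_m\in\rx$ and put
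$$S:=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\},\qquad
  \rho:=2+\|\x\|^2.$$

\begin{definition}
The \emph{preordering} $T$ generated by the $g_i$ is the closure of the set of
all squares in $\rx$ and all $g_i$ under sums and products. We write
$p\preceq q$ if $q-p\in T$.
\end{definition}

The relation $\preceq$ is transitive. Such inequalities can be added, and
multiplied by elements of $T$. We use (A) in the following form:
\begin{equation}\label{pss}
\text{if $p>0$ on $S$, then $1\preceq\sigma$ and $1\preceq\sigma p$ for some
$\sigma\in\rx$.}
\end{equation}
Indeed, if $sp=1+t$ with $s,t\in T$, then $\sigma:=1+t+s$ satisfies
$\sigma p=sp^2+1+t$.

\begin{definition}
Let $f\in\rx$ and $A\subseteq\R^n$. An \emph{asymptotic value} of $f$ on $A$ is
a real limit of $f(x_k)$ along a sequence in $A$ with $\|x_k\|\to\infty$. These
values form the set $\ran(f,A)$.
\end{definition}

The first lemma is a well-known form of \L ojasiewicz's inequality.

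\begin{lemma}\label{decay}
Let $h$ be a semialgebraic function on a semialgebraic set $A\subseteq\R^n$
with $h(x)\to0$ as $\|x\|\to\infty$ in $A$. Then there is $N\in\N$ such that
$|h(x)|^N\|x\|\le1$ for all $x\in A$ of large norm.
\end{lemma}

\begin{proof}
The function $\psi(r):=\sup(\{0\}\cup\{\|x\|\mid x\in A,\ |h(x)|\ge1/r\})$ is
finite by hypothesis and semialgebraic by (B). Take $N$ from (C). If $x\in A$
has large norm and $h(x)\neq0$, then $r:=1/|h(x)|$ is large, so
$\|x\|\le\psi(r)\le r^N$.
\end{proof}

The second lemma takes the place of the theory in \cite{sr1}.

\begin{lemma}\label{absorb}
Let $e\in T$ satisfy $e\rho<1$ on $S$. Then for each $p\in\rx$ there is
$k\in\N$ with $e^{2k}p\preceq1$.
\end{lemma}

\begin{proof}
Every polynomial is $\preceq\rho^k$ for all large $k$. In fact, $\rho^j$ is a
linear combination of all $\x^{2\alpha}$ with $|\alpha|\le j$, with
coefficients $\ge1$. So each term $c\x^\alpha$ of degree at most $j$ satisfies
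$c\x^\alpha\preceq c^2+\x^{2\alpha}\preceq(c^2+1)\rho^j$, and constant factors
are absorbed by $2\preceq\rho$.

Put $a:=e\rho\in T$. By \eqref{pss}, there is $\sigma\succeq1$ with
$\sigma(1-a)\in T$. Fix $k$ with $\sigma\preceq\rho^k$ and $p\preceq\rho^k$.
Since $\sigma(1-a^{2k})=\sigma(1-a)(1+a+\dots+a^{2k-1})\in T$, we have
\begin{equation}\label{chain}
a^{2k}\preceq\sigma a^{2k}\preceq\sigma\preceq\rho^k.
\end{equation}
Multiplied by $e^{2k}$, this reads $w^2\preceq w$ for $w:=e^{2k}\rho^k$. Hence
$1-w=(1-w)^2+(w-w^2)\in T$, and $e^{2k}p\preceq w\preceq1$.
\end{proof}

\begin{theorem}[{Schweighofer \cite[Theorem 9]{sr2}}]\label{rep}
Let $f\in\rx$ be bounded and positive on $S$, and let $\ran(f,S)$ be a finite
subset of $\R_{>0}$. Then $f\in T$.
\end{theorem}

\begin{proof}
Put $Y:=\ran(f,S)\cup\{1\}$ and $h:=\prod_{y\in Y}(f-y)$. As $f$ is bounded on
$S$, every sequence in $S$ tending to infinity has a subsequence along which $f$
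tends to an element of $Y$. Thus $h$ tends to $0$ at infinity on $S$, and by
Lemma \ref{decay} some $h^{2N}\rho$ is bounded on $S$. For a small $\delta>0$
and a new variable $Z$, the squares
$$q:=\delta\prod_{y\in Y}(Z-y)^{2N}\in\R[Z]\qquad\text{and}\qquad
  e:=q(f)\in\rx$$
therefore satisfy $e\rho<1$ on $S$. Now \eqref{pss} and Lemma \ref{absorb}
provide $\sigma\in\rx$ and $k\in\N$ with
$$1\preceq\sigma,\qquad1\preceq\sigma f,\qquad e^{2k}\sigma\preceq1.$$

The polynomial $q$ is not constant and has only positive roots, so $z/q(z)^{2k}$
is bounded for $z\le0$. For large $C>0$, the polynomial $Z+Cq^{2k}$ is thus
positive on $\R$. Let $c>0$ be its minimum. Then $Z+Cq^{2k}-c$ is a sum of
squares in $\R[Z]$. Substituting $f$ for $Z$ and using
$e^{2k}\preceq e^{2k}\sigma\preceq1$, we get
$$c\preceq f+Ce^{2k}\preceq f+C.$$
Consequently $f+C\in T$, and $b:=1+Ce^{2k}\sigma$ satisfies
$$0\preceq b\preceq1+C\qquad\text{and}\qquad bf\succeq f+Ce^{2k}\succeq c.$$

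Finally, whenever $f+r\in T$ for a real number $r\ge0$, we have
$$(1+C)(f+r)\succeq b(f+r)\succeq bf\succeq c,$$
that is, $f+r-\frac c{1+C}\in T$. Starting from $r=C$, finitely many such steps
lead to some $r<0$ with $f+r\in T$. Hence $f\in T$.
\end{proof}

Schm\"udgen's theorem, which is the case of compact $S$, was not used in this
proof.

\section{The principal gradient tentacle}\label{principalsection}

From now on, we fix $f\in\rx$. We show that $f$ keeps its infimum on the
tentacle, is bounded there and, under the hypothesis of \cite{sr2}, has finitely
many asymptotic values there. Theorem \ref{rep} will then apply.

\begin{definition}
The \emph{principal gradient tentacle} of $f$ is
$$\ptent:=\{x\in\R^n\mid\|\nabla f(x)\|^2\|x\|^2\le1\}.$$
\end{definition}

\begin{proposition}\label{infimum}
If $f$ is bounded from below, then its infimum on $\ptent$ is $f^*$.
\end{proposition}

\begin{proof}
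For $r>0$, the polynomial $f-f^*+(1+\|\x\|^2)/r$ tends to infinity with $\|x\|$.
It therefore has a minimum $\mu(r)>0$, attained at some point $x_r$. Evaluating
it at any fixed $x$ shows $\limsup_{r\to\infty}\mu(r)\le f(x)-f^*$, so
$\mu(r)\to0$ as $r\to\infty$. Since $\nabla f(x_r)=-2x_r/r$, we have
\begin{equation}\label{penalty}
0\le f(x_r)-f^*\le\mu(r),\qquad1+\|x_r\|^2\le r\mu(r),\qquad
\|\nabla f(x_r)\|^2\le\frac{4\mu(r)}r.
\end{equation}
Hence $f(x_r)\to f^*$, and $x_r\in\ptent$ as soon as $2\mu(r)\le1$.
\end{proof}

For the other two properties, we work in the fields
$$\R\ \subseteq\ K:=\pui\R u\ \subseteq\ L:=\pui K\tau,$$
which are real closed by (D). Here $u$ is positive and smaller than all positive
reals, and $\tau$ is positive and smaller than all positive elements of $K$. For
a semialgebraic set $A\subseteq\R^n$, let $A_L\subseteq L^n$ be the set defined
by the same formula.

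Let $\ord z$ be the least exponent of $\tau$ occurring in $z\in L$, with
$\ord0:=\infty$. We call $z$ \emph{finite} if $\ord z\ge0$, or equivalently if
$|z|$ is bounded by an element of $K$. Taking the coefficient $z^\circ\in K$ of
$\tau^0$ is a homomorphism on the ring of finite elements, and it preserves
$\le$. Each $\R$-linear derivation $D$ of $L$ obeys the chain rule
\begin{equation}\label{chainrule}
D(f(x))=\sum_{i=1}^n\partial_if(x)\,Dx_i=\langle\nabla f(x),Dx\rangle
\qquad(x\in L^n).
\end{equation}
Here and below, operations on vectors are taken componentwise.

\begin{proposition}\label{bounded}
The set $f(\ptent)$ is bounded.
\end{proposition}

\begin{proof}
Otherwise (B) yields $x\in\ptent_L$ with $|f(x)|>1/\tau$, so $\ord f(x)<0$. The
derivation $D:=\tau\frac\partial{\partial\tau}$ multiplies each term by its
exponent. Thus $\ord Dz\ge\ord z$, with equality if $\ord z<0$. In particular,
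$\ord D(f(x))<0$. On the other hand, $|\partial_if(x)\,x_i|\le1$ gives
$$\ord(\partial_if(x)\,Dx_i)\ge\ord(\partial_if(x)\,x_i)\ge0$$
for all $i$. This contradicts \eqref{chainrule}.
\end{proof}

The next lemma serves for all tentacles. Informally, it says that an asymptotic
value can move only if the direction of $x$ moves with it and
$\|\nabla f(x)\|\|x\|$ does not tend to zero.

\begin{lemma}\label{moving}
Let $A\subseteq\ptent$ be semialgebraic and $\ran(f,A)$ infinite. Then there is
$x\in A_L$ such that $f(x)$ is finite and the vectors $\xi:=\tau x$ and
$\gamma:=\nabla f(x)/\tau$ satisfy
$$\|\xi\|=1,\qquad\|\gamma\|\le1,\qquad\xi^\circ\notin\R^n,\qquad
  \gamma^\circ\neq0.$$
\end{lemma}

\begin{proof}
By (B), the set $\ran(f,A)$ contains an interval $[y,y']$ with $y<y'$. For
$y\le\alpha<\beta\le y'$, the set $\{\|x\|\mid x\in A,\ \alpha<f(x)<\beta\}$ is
unbounded and semialgebraic, so it contains all large numbers. In other words,
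for all such $\alpha$ and $\beta$ there is $r_0$ with
\begin{equation}\label{sentence}
\forall r>r_0\ \exists x\in A:\quad\|x\|=r\ \text{ and }\ \alpha<f(x)<\beta.
\end{equation}
By (B), this whole statement remains true over $K$. There we take
$\alpha:=y+u$ and $\beta:=y+2u$, and obtain $r_0\in K$. With these parameters,
\eqref{sentence} passes from $K$ to $L$, where we take $r:=1/\tau$. We get
$x\in A_L$ with $\|\xi\|=1$ and $y+u<f(x)<y+2u$. Moreover,
$\|\gamma\|=\|\nabla f(x)\|\|x\|\le1$.

Thus $f(x)$ is finite, and $c:=f(x)^\circ$ lies between $y+u$ and $y+2u$. So
$c\in K\setminus\R$, which means $dc/du\neq0$. Let $D$ be the derivation of $L$
that applies $d/du$ to each coefficient. As $D\tau=0$, equation
\eqref{chainrule} becomes $D(f(x))=\langle\gamma,D\xi\rangle$. The coefficients
of $\tau^0$ give
$$0\neq\frac{dc}{du}=\Big\langle\gamma^\circ,\frac{d\xi^\circ}{du}\Big\rangle.$$
Hence $\gamma^\circ\neq0$ and $\xi^\circ\notin\R^n$.
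\end{proof}

\begin{definition}[\cite{par,sr2}]
Let $f_j$ denote the homogeneous component of degree $j$ of $f$, and let
$d:=\deg f$. Then $f$ has \emph{only isolated singularities at infinity} if it
is constant or if the system
\begin{equation}\label{sing}
\nabla f_d(z)=0,\qquad f_{d-1}(z)=0
\end{equation}
has finitely many solutions in $\mathbb P^{n-1}(\C)$.
\end{definition}

For $n=2$ this is automatic, because a nonzero binary form has finitely many
projective zeros.

\begin{proposition}\label{finite}
If $f$ has only isolated singularities at infinity, then $\ran(f,\ptent)$ is
finite.
\end{proposition}

\begin{proof}
If $d\le1$, then $f$ is constant or $\ptent$ is a ball. So let $d\ge2$, assume
that the claim fails, and apply Lemma \ref{moving} to $A:=\ptent$. By
homogeneity and Euler's identity $\langle\nabla f_j(x),x\rangle=jf_j(x)$,
$$\tau^d\gamma=\sum_{j=1}^d\tau^{d-j}\nabla f_j(\xi),\qquad
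  \tau^{d-1}\big(d\cdot f(x)-\langle\gamma,\xi\rangle\big)
  =\sum_{j=0}^{d-1}(d-j)\tau^{d-1-j}f_j(\xi).$$
Both left hand sides have positive order. Comparing coefficients of $\tau^0$,
we see that the unit vector $\xi^\circ\in K^n$ solves \eqref{sing}. Only finitely
many unit vectors in $\R^n$ solve \eqref{sing}, and by (B) there are no further
ones in $K^n$. Hence $\xi^\circ\in\R^n$, a contradiction.
\end{proof}

\subsection{Certificates on the principal gradient tentacle}

We can now assemble the main theorem.

\begin{theorem}[{Schweighofer \cite[Theorem 25]{sr2}}]\label{principal}
Assume that $f^*>-\infty$, and that $\ptent$ is compact or $f$ has only isolated
singularities at infinity. Then these conditions are equivalent:
\begin{enumerate}[(i)]
\item $f$ is nonnegative on $\R^n$.
\item $f$ is nonnegative on $\ptent$.
\item Each $\ep>0$ admits sums of squares $s,t\in\rx$ with
$$f+\ep=s+t(1-\|\nabla f\|^2\|\x\|^2).$$
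\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{infimum} shows that (i) and (ii) are equivalent. Evaluating the
identities in (iii) on $\ptent$ gives (ii). Now assume (ii) and let $\ep>0$. On
$\ptent$, the polynomial $f+\ep$ is at least $\ep$, and so are its asymptotic
values. It is bounded there by Proposition \ref{bounded}. It has no asymptotic
values if $\ptent$ is compact, and finitely many by Proposition \ref{finite}
otherwise. By Theorem \ref{rep}, it lies in the preordering generated by
$g:=1-\|\nabla f\|^2\|\x\|^2$. This preordering consists of the polynomials
$s+tg$ with sums of squares $s$ and $t$.
\end{proof}

\begin{remark}\label{real}
The proof of Proposition \ref{finite} only counts real solutions of
\eqref{sing}. So Theorem \ref{principal} holds for every $f$ bounded from below
for which \eqref{sing} has finitely many solutions in $\mathbb P^{n-1}(\R)$. This
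covers more polynomials. For $(X_1^2+X_2^2)^2\in\R[X_1,X_2,X_3]$, the tentacle
contains the $X_3$-axis and the complex solutions form two lines, but only one
solution is real.
\end{remark}

\section{Higher gradient tentacles}\label{highersection}

The higher tentacles need no further idea. We reuse the points $x_r$ from
\eqref{penalty} and the last conclusion of Lemma \ref{moving}.

\begin{definition}
For $N\in\N$, the $N$-th \emph{gradient tentacle} of $f$ is
$$\tent:=\{x\in\R^n\mid\|\nabla f(x)\|^{2N}(1+\|x\|^2)^{N+1}\le1\}
  \subseteq\ptent.$$
\end{definition}

\begin{proposition}\label{higherinfimum}
If $f$ is bounded from below, then there is $N_0\in\N$ such that the infimum of
$f$ on $\tent$ is $f^*$ for all $N\ge N_0$. If $f^*$ is attained, one can take
$N_0=1$.
\end{proposition}

\begin{proof}
A minimizer is a critical point and so lies in every tentacle. In general, the
function $\mu$ from the proof of Proposition \ref{infimum} is semialgebraic by
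(B) and tends to $0$. Lemma \ref{decay} gives $N_0$ with $(2\mu(r))^{N_0}r\le1$
and $2\mu(r)\le1$ for all large $r$. For these $r$ and all $N\ge N_0$,
\eqref{penalty} yields
$$\|\nabla f(x_r)\|^{2N}(1+\|x_r\|^2)^{N+1}\le4^N\mu(r)^{2N+1}r
  \le(2\mu(r))^{2N+1}r\le1.$$
Thus $x_r\in\tent$, while $f(x_r)\to f^*$.
\end{proof}

\begin{proposition}\label{higherfinite}
The set $\ran(f,\tent)$ is finite for all $f\in\rx$ and $N\in\N$.
\end{proposition}

\begin{proof}
If not, apply Lemma \ref{moving} to $A:=\tent$. As $\|x\|=1/\tau$ and
$\|\nabla f(x)\|=\tau\|\gamma\|$, the inequality defining $A$ forces
$\|\gamma\|^{2N}\le\tau^2$. Hence $\gamma^\circ=0$, a contradiction.
\end{proof}

\subsection{Certificates on the higher gradient tentacles}

This gives the last of the three theorems.

\begin{theorem}[{Schweighofer \cite[Theorem 46]{sr2}}]\label{higher}
For $f\in\rx$ and $N\in\N$, consider these conditions:
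\begin{enumerate}[(i)]
\item $f$ is nonnegative on $\R^n$.
\item $f$ is nonnegative on $\tent$.
\item Each $\ep>0$ admits sums of squares $s,t\in\rx$ with
$$f+\ep=s+t(1-\|\nabla f\|^{2N}(1+\|\x\|^2)^{N+1}).$$
\end{enumerate}
Conditions (ii) and (iii) are always equivalent. They are equivalent to (i) for
all large $N$ if $f$ is bounded from below, and for all $N$ if $f$ has a global
minimizer.
\end{theorem}

\begin{proof}
Evaluation shows that (iii) implies (ii). Under (ii), the values and asymptotic
values of $f+\ep$ on $\tent$ are at least $\ep$. By Propositions \ref{bounded}
and \ref{higherfinite}, Theorem \ref{rep} applies to $f+\ep$ with $m=1$ and
$g_1:=1-\|\nabla f\|^{2N}(1+\|\x\|^2)^{N+1}$, and gives (iii). The claims about
(i) follow from Proposition \ref{higherinfimum}.
\end{proof}

\section{Conclusions}\label{conclusion}

The three representation theorems of \cite{sr2} follow from the classical facts
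(A)--(D). Applied to $f-f^*$, they give the convergence of the semidefinite
relaxations proposed there \cite[Theorems 30 and 50]{sr2}.

On the algebraic side, the certificate in Theorem \ref{rep} is built by explicit
ring operations from two Positivstellensatz identities and one univariate sum of
squares. Rings of bounded elements, localization, integral closure and the
archimedean representation theorem are not needed. On the geometric side, the
estimates \eqref{penalty} replace the fibration theorem and the exponent
estimate. Two applications of the chain rule replace the gradient inequality,
the generalized Sard theorem and Parusi\'nski's theorem.

As a by-product, only the real singularities at infinity have to be isolated
(Remark \ref{real}). We do not decide whether this hypothesis can be dropped
altogether, which is \cite[Open Problem 33]{sr2}.

\begin{thebibliography}{MLM}

\bibitem[Ave]{ave} G. Averkov.
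Constructive proofs of some Positivstellens\"atze for compact semialgebraic
subsets of $\R^d$. arXiv:1201.4066

\bibitem[BCR]{bcr} J. Bochnak, M. Coste and M.-F. Roy.
Real algebraic geometry. Springer, Berlin (1998)

\bibitem[BPR]{bpr} S. Basu, R. Pollack and M.-F. Roy.
Algorithms in real algebraic geometry. Second edition. Springer, Berlin (2006)

\bibitem[BS]{bs} E. Becker and N. Schwartz.
Zum Darstellungssatz von Kadison--Dubois.
Arch. Math. {\bf 40}, 421--428 (1983)

\bibitem[BW]{bw} R. Berr and T. W\"ormann.
Positive polynomials on compact sets.
Manuscripta Math. {\bf 104}, 135--143 (2001)

\bibitem[Gra]{gra} V. Grandjean.
Tame functions with strongly isolated singularities at infinity: a tame version
of a Parusi\'nski's theorem. arXiv:0708.2474

\bibitem[HP]{hp} H. V. H\`a and T. S. Pham.
Global optimization of polynomials using the truncated tangency variety and sums
of squares. SIAM J. Optim. {\bf 19}, 941--951 (2008)

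\bibitem[KOS]{kos} K. Kurdyka, P. Orro and S. Simon.
Semialgebraic Sard theorem for generalized critical values.
J. Differ. Geom. {\bf 56}, 67--92 (2000)

\bibitem[M1]{m1} M. Marshall.
Extending the Archimedean Positivstellensatz to the non-compact case.
Can. Math. Bull. {\bf 44}, 223--230 (2001)

\bibitem[M2]{m2} M. Marshall.
Positive polynomials and sums of squares.
Math. Surveys Monogr. {\bf 146}. Amer. Math. Soc., Providence (2008)

\bibitem[MLM]{mlm} N. H. A. Mai, J.-B. Lasserre and V. Magron.
Positivity certificates and polynomial optimization on non-compact semialgebraic
sets. arXiv:1911.11428

\bibitem[NDS]{nds} J. Nie, J. Demmel and B. Sturmfels.
Minimizing polynomials via sum of squares over the gradient ideal.
Math. Program. {\bf 106}, 587--606 (2006)

\bibitem[Par]{par} A. Parusi\'nski.
On the bifurcation set of a complex polynomial with isolated singularities at
infinity. Compos. Math. {\bf 97}, 369--384 (1995)

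\bibitem[Rab]{rab} P. Rabier.
Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler
manifolds. Ann. Math. (2) {\bf 146}, 647--691 (1997)

\bibitem[Sch]{sch} K. Schm\"udgen.
The $K$-moment problem for compact semi-algebraic sets.
Math. Ann. {\bf 289}, 203--206 (1991)

\bibitem[Spo]{spo} S. Spodzieja.
\L ojasiewicz inequalities at infinity for the gradient of a polynomial.
Bull. Pol. Acad. Sci., Math. {\bf 50}, 273--281 (2002)

\bibitem[Sr1]{sr1} M. Schweighofer.
Iterated rings of bounded elements and generalizations of Schm\"udgen's
Positivstellensatz. J. Reine Angew. Math. {\bf 554}, 19--45 (2003).
Erratum: arXiv:math/0510675

\bibitem[Sr2]{sr2} M. Schweighofer.
Global optimization of polynomials using gradient tentacles and sums of squares.
SIAM J. Optim. {\bf 17}, 920--942 (2006). arXiv:math/0511617

\end{thebibliography}
\end{document}
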